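# Two grids and seven rectangles: a short proof for the hypergraph Graham–Pollak problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_r(n)$ be the least number of complete $r$-partite $r$-graphs that partition the complete $r$-graph on $n$ vertices. Leader, Milićević and Tan proved that $f_r(n)\le(\frac{14}{15}+o(1))\binom n{r/2}$ for every even $r\ge4$. We give a short direct proof, with $\frac34$ in place of $\frac{14}{15}$. It uses no exceptional small configuration and no induction. In a separate section, we use the same construction to lower the constant to $\frac12$ and to solve their auxiliary product problem asymptotically.

## 1. Introduction

A *complete $r$-partite $r$-graph* consists of all $r$-sets that take one vertex from each of $r$ given disjoint sets. For $r=2$ it is called a *biclique*. We identify graphs with their edge sets. A *block* is the Cartesian product of two bicliques. Following [5], let $g(n)$ be the least number of blocks that partition $E(K_n)\times E(K_n)$. Put
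$$c_r=\limsup_{n\to\infty}\ f_r(n)\Big/\binom n{\lfloor r/2\rfloor}.$$

**Previous results.** Graham and Pollak [4] proved that $f_2(n)=n-1$. Alon [1] proved that $2/\binom{2k}{k}\le c_{2k}\le1$. The main theorem of Leader, Milićević and Tan [5] is that
$$c_{2k}\le\tfrac{14}{15}\qquad\text{for every }k\ge2.$$
Their proof has four steps:

1. a specially found partition of $E(K_4)\times E(K_6)$ into 14 blocks;
2. a double induction that turns this into a bound on $g(n)$;
3. a halving recursion that bounds $f_4(n)$;
4. an induction on $k$.

They also proved that $g(n)\ge((n-1)^2+1)/2$, and asked whether $g(n)=(\frac45+o(1))n^2$.

Using the same 14 blocks, Leader and Tan [6] showed that $c_r\to0$, and Babu and Vishwanathan [3] showed that $c_r\le(14/15)^{r/6}$ for even $r\ge6$. The best previous bounds I know of are due to Babu [2]. He replaces step 1 by a computer-found partition of $E(K_4)\times E(K_{17})$ into 44 blocks, and obtains
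$$g(n)\le(\tfrac{11}{12}+o(1))n^2,\qquad c_4\le\tfrac{11}{12},\qquad c_r=O\big(r\,(\tfrac{11}{12})^{r/4}\big).$$
All of these improvements on Alon's upper bound amplify an exceptional finite example.

**What is new.** We write down a good partition of $E(K_n)\times E(K_n)$ directly. A single count then handles every even $r$.

> **Theorem 1.** We have $g(n)\le(\frac34+o(1))n^2$. For every fixed $k\ge2$,
> $$f_{2k}(n)\le\Big(\big(\tfrac34\big)^{\lfloor k/2\rfloor}+o(1)\Big)\binom nk .$$

Since $\frac34<\frac{14}{15}$, this contains the main theorem of [5]. It also improves the above bounds for even $r$, and answers the question about $\frac45$ in the negative. **Section 2 is the complete proof**, and it relies on no outside result.

Section 3 is a supplement, not needed for Theorem 1. It shows that the same two ingredients give the true constant for $g$.

> **Theorem 2.** We have $g(n)=(\frac12+o(1))n^2$. Consequently $c_{2k}\le2^{-\lfloor k/2\rfloor}$ for every $k\ge2$.

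**Credit for ideas.** The idea of working with $g$ is from [5]. The count in Section 2.3 is the even case of the vertex-splitting argument of [6]. Grids and their blow-ups have been used in other biclique problems, for example in [8]. Our construction was suggested by the Karatsuba-type identity
$$(a+b)(c+d)=(a-b)(c-d)+2ad+2bc,$$
in which three products do the work of four.

## 2. Proof of Theorem 1

Empty pieces of a partition are always discarded. Deleting vertices shows that $f_r(n)$ and $g(n)$ are nondecreasing in $n$.

Write $\operatorname{bp}(G)$ for the least number of bicliques that partition a graph $G$. We use three immediate facts.

* If some set of $s$ vertices meets every edge of $G$, then $\operatorname{bp}(G)\le s$. (Use stars.)
* If $G$ is a complete $m$-partite graph, then $\operatorname{bp}(G)\le m$. (Join each class to the union of the later classes.)
* A product $G\times H$ can be partitioned into $\operatorname{bp}(G)\operatorname{bp}(H)$ blocks.

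### 2.1 Two grids

Take two disjoint $m\times m$ grids of vertices, $X=\{x_{ij}\}$ and $Y=\{y_{ij}\}$. The first index is the row and the second is the column. Partition the complete graph on $X\cup Y$ into four graphs:

* $A$: the pairs that meet $X$;
* $R$: the pairs in $Y$ in the same row;
* $C$: the pairs in $Y$ in the same column;
* $D$: the pairs in $Y$ in different rows and different columns.

Stars show that each of $A$, $R$, $C$ and $R\cup C$ has $\operatorname{bp}\le m^2$. The graphs $D\cup R$ and $D\cup C$ are complete $m$-partite, their classes being the columns and the rows of $Y$ respectively. So each of these two has $\operatorname{bp}\le m$.

The key point is that $A\cup D$, although it has $2m^2$ vertices, needs only about $m^2$ bicliques.

**Lemma 3.** *Let $C_X$ consist of the pairs in $X$ in the same column, and let $N=\{x_{ij}y_{hl}: i<h\}$. Then*
$$\operatorname{bp}(C_X\cup N\cup D)\le m^2\qquad\text{and}\qquad \operatorname{bp}(A\cup D)\le m^2+2m.$$

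*Proof.* For each $(i,j)$, take the biclique with sides
$$\{x_{ij}\}\cup\{y_{il}:l\ne j\}\qquad\text{and}\qquad\{x_{hj}:h<i\}\cup\{y_{hj}:h>i\}.$$
Its edges are of four kinds. As $(i,j)$ varies:

* the edges $x_{ij}x_{hj}$ with $h<i$ give each edge of $C_X$ once;
* the edges $y_{il}y_{hj}$ with $l\neq j$ and $h>i$ give each edge of $D$ once;
* the edges $x_{ij}y_{hj}$ with $h>i$ give each edge of $N$ with equal column indices once;
* the edges $x_{hj}y_{il}$ with $l\ne j$ and $h<i$ give each edge of $N$ with unequal column indices once.

This proves the first bound.

The rest of $A\cup D$ consists of two graphs. The pairs in $X$ in different columns form a complete $m$-partite graph. The pairs $x_{ij}y_{hl}$ with $i\ge h$ form one biclique for each $i$. Together these need at most $2m$ further bicliques. ∎

### 2.2 Seven rectangles

Partition $E(K_{2m^2})\times E(K_{2m^2})$ according to the following table. Rows give the first factor and columns give the second.

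$$
\begin{array}{c|cccc}
 & A&D&R&C\\ \hline
A&1&1&2&2\\
D&1&1&4&5\\
R&3&6&4&6\\
C&3&7&7&5
\end{array}
$$

The cells with a given label form a product, so the bounds of Section 2.1 apply:

| Labels | Products | Blocks for each, at most |
|---|---|---|
| 1 | $(A\cup D)\times(A\cup D)$ | $(m^2+2m)^2$ |
| 2, 3 | $A\times(R\cup C)$ and $(R\cup C)\times A$ | $m^4$ |
| 4, 5 | $(D\cup R)\times R$ and $(D\cup C)\times C$ | $m^3$ |
| 6, 7 | $R\times(D\cup C)$ and $C\times(D\cup R)$ | $m^3$ |

Hence $g(2m^2)\le3m^4+8m^3+4m^2$. Taking $m=\lceil\sqrt{n/2}\,\rceil$ gives
$$g(n)\le\tfrac34n^2+O(n^{3/2}).$$

### 2.3 From blocks to hypergraphs

Theorem 1 now follows from the next lemma with $\gamma=\frac34$.

**Lemma 4.** *If $g(s)\le(\gamma+o(1))s^2$, then $c_{2k}\le\gamma^{\lfloor k/2\rfloor}$ for every $k\ge2$.*

*Proof.* First recall the standard bound $f_r(s)\le s^{\lfloor r/2\rfloor}$. Order the vertices and classify the $r$-sets by their 2nd, 4th, 6th, … elements. Each class is complete $r$-partite, because every other element ranges over its own interval.

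Now fix $t\ge k$ and split the $n$ vertices into $t$ groups of size at most $s=\lceil n/t\rceil$. The *profile* $(r_1,\dots,r_t)$ of a $2k$-set lists the sizes of its intersections with the groups. Taking products of partitions in the separate groups, we partition the sets of a given profile into at most $s^{\sum_i\lfloor r_i/2\rfloor}$ complete $2k$-partite $2k$-graphs. There are three cases.

* A profile with an odd entry needs at most $s^{k-1}$ pieces. The number of profiles does not depend on $n$, so these contribute $o(s^k)$ in total.
* There are $\binom tk$ profiles with all entries in $\{0,2\}$. For these, pair up the $k$ occupied groups. Use at most $g(s)$ blocks for each pair, and at most $s$ stars for the leftover group if $k$ is odd. This gives at most $(\gamma^{\lfloor k/2\rfloor}+o(1))s^k$ pieces per profile.
* There are $\binom{t+k-1}k-\binom tk=O_k(t^{k-1})$ other profiles with all entries even. Each needs at most $s^k$ pieces.

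Since $\binom nk\sim t^ks^k/k!$ and $\binom tk\le t^k/k!$, we obtain $c_{2k}\le\gamma^{\lfloor k/2\rfloor}+O_k(1/t)$. Let $t\to\infty$. ∎

This completes the proof of Theorem 1, and with it the main theorem of [5].

## 3. Supplement: the sharp constant for $g$

We now prove Theorem 2. Its second assertion follows from the first by Lemma 4.

### Upper bound

We use $t$ grids instead of two. Fix $t\ge3$, let $m\equiv1\pmod{t!}$ be large, and take disjoint $m\times m$ grids $V_1,\dots,V_t$. Define the following graphs.

* $E_u$ consists of all pairs in $V_u$.
* $D_u$ consists of the pairs in $V_u$ in different rows and different columns.
* $N_{u,v}$, for $u\ne v$, joins all of row $i$ of $V_u$ to all of row $h$ of $V_v$ whenever $i<h$.
* $C_u^\theta$, for $1\le\theta\le t$, consists of the pairs of cells $(i,j)$ of $V_u$ with the same value of $j-\theta i$ modulo $m$.

For fixed $u$, the graphs $C_u^\theta$ are pairwise edge-disjoint, because any nonzero difference $\theta-\theta'$ is invertible modulo $m$.

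Cyclic shifts within the rows of $V_u$ turn $C_u^\theta$ into the same-column graph, and leave $N_{u,v}$ unchanged. Thus $E_u\setminus C_u^\theta$ is complete $m$-partite, and Lemma 3 gives $\operatorname{bp}(C_u^\theta\cup N_{u,v}\cup D_v)\le m^2$. So each of the $\binom{t-1}2$ products
$$\Pi_{p,q}=\big(C_p^{\,q}\cup N_{p,q}\cup D_q\big)\times\big(C_{q+1}^{\,p}\cup N_{q+1,p}\cup D_p\big),\qquad 1\le p<q\le t-1,$$
needs at most $m^4$ blocks.

**These products are disjoint.** Call an edge *crossing* if it joins two different grids. If an element of $\Pi_{p,q}$ has a crossing edge in either coordinate, that coordinate determines $(p,q)$.

Every other element lies in a *square* $E_u\times E_v$. The product $\Pi_{p,q}$ meets four squares:

| Type | Square $(u,v)$ | Position | Intersection with $\Pi_{p,q}$ |
|---|---|---|---|
| I | $(p,\,q+1)$ | $v\ge u+2$ | $C_p^{\,q}\times C_{q+1}^{\,p}$ |
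| II | $(q,\,p)$ | $v<u$ | $D_q\times D_p$ |
| III | $(p,\,p)$ | $v=u$ | $C_p^{\,q}\times D_p$ |
| IV | $(q,\,q+1)$ | $v=u+1$ | $D_q\times C_{q+1}^{\,p}$ |

The position of a square determines its type, and a square of type I or II determines $(p,q)$. In a square of type III, different values of $q$ give disjoint first factors. In a square of type IV, different values of $p$ give disjoint second factors. This proves disjointness.

**The remainder is cheap.** In types III and IV the other factor is constant. Hence, in every square, the part covered by the $\Pi_{p,q}$ is a single product $G\times H$, possibly empty. Its complement in the square is the disjoint union
$$\big((E_u\setminus G)\times E_v\big)\ \cup\ \big(G\times(E_v\setminus H)\big).\tag{$*$}$$
We partition the uncovered elements as follows.

* In a square of type I, both $E_u\setminus G$ and $E_v\setminus H$ are complete $m$-partite. So $(*)$ needs at most $2m^3$ blocks.
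* In a square of type II, rectangles 4–7 of Section 2.2 partition the complement of $D_q\times D_p$. They need at most $4m^3$ blocks.
* There are $t^2-2\binom{t-1}2=3t-2$ other squares. In each of them, $(*)$ needs at most $2m^4$ blocks, using stars.

It remains to handle the uncovered elements with a crossing coordinate. Split the edges between each two grids $V_u,V_v$ into three graphs: $N_{u,v}$, $N_{v,u}$, and the pairs with equal row indices. Each such graph $L$ has $\operatorname{bp}(L)\le m$, and each factor of each $\Pi_{p,q}$ either contains $L$ or is disjoint from it.

Therefore the uncovered elements with first coordinate in $L$ form a product $L\times H$. The uncovered elements with second coordinate in $L$ and non-crossing first coordinate form a product $H'\times L$. There are $6\binom t2$ such products, and each needs at most $m\cdot tm^2$ blocks.

Altogether,
$$g(tm^2)\le\Big(\tbinom{t-1}2+6t\Big)m^4+O_t(m^3).$$
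The allowed values of $m$ form an arithmetic progression, so monotonicity gives $\limsup g(n)/n^2\le\frac12+\frac6t$. Let $t\to\infty$.

### Lower bound

This bound is due to [5], where it is deduced from a theorem of Reznick, Tiwari and West [7]. We include the standard eigenvalue argument for completeness.

Let $M$ be the adjacency matrix of $K_n$, where $n\ge2$. It has one positive and $n-1$ negative eigenvalues, so $M\otimes M$ has $(n-1)^2+1$ positive eigenvalues.

The adjacency matrix of a biclique has one positive and one negative eigenvalue. A partition into $g(n)$ blocks therefore writes $M\otimes M$ as a sum of $g(n)$ symmetric matrices, each with two positive eigenvalues. The number of positive eigenvalues is subadditive, so $2g(n)\ge(n-1)^2+1$. ∎

Together with Alon's lower bound, Theorem 2 gives $\frac13\le c_4\le\frac12$. We do not determine the exact value of $c_4$.
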